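\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\cL{\mathscr L}
\newcommand\cE{\mathcal E}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\bW{\mathbf W}
\newcommand\Hr{{H^r_x(L^2_v)}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal smoothing for Landau equation]{Optimal smoothing effect\\ for the nonlinear Landau equation\\ of Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact smoothing effect of the spatially inhomogeneous Landau equation of Maxwellian molecules. A perturbation of the equilibrium which is small in $H^r_x(L^2_v)$, $r>3/2$, becomes analytic in $x$ and ultra-analytic of Gevrey index $2/3$ in $v$. Neither class can be improved: we construct a solution which at no positive time is entire in $x$ or of smaller index in $v$. Thus the ultra-analytic smoothing of the Kolmogorov equation fails for the Landau equation. The time dependence of our estimate is optimal for both small and large times. The same regularity holds for large solutions without vacuum.
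\end{abstract}

\maketitle

\section{Introduction}

Let $f(t,x,v)$ be the density of particles with position $x\in\RR^3$ and velocity $v\in\RR^3$. This paper is about the regularity of solutions of the Landau equation
\begin{equation}\label{landau}
\partial_tf+v\cdot\nabla_xf=Q_L(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
Q_L(F,u)=\nabla_v\cdot\int_{\RR^3}a(v-v_*)\big(F(v_*)\nabla u(v)-\nabla F(v_*)u(v)\big)dv_*
\]
and $a(z)=|z|^\gamma(|z|^2I-z\otimes z)$. Landau's model of a plasma corresponds to $\gamma=-3$. We work with Maxwellian molecules, $\gamma=0$.

Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $f=\mu+\sqrt\mu\,g$. Then \eqref{landau} becomes
\begin{equation}\label{pert}
\partial_tg+v\cdot\nabla_xg+\cL g=\Gamma(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
with $\Gamma(g,h)=\mu^{-1/2}Q_L(\sqrt\mu g,\sqrt\mu h)$ and $\cL g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$.

Morimoto and Xu \cite{MX} proved that if $g_0$ is small in $\Hr$, $r>3/2$, then \eqref{pert} has a global solution with
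\[
e^{c(\tau^2|D_x|+\tau|D_v|)}g\in L^\infty(\RR_+;\Hr),\qquad\tau=\min\{t,1\}.
\]
The Kolmogorov equation gains much more, namely the weight $e^{c(t^3|D_x|^2+t|D_v|^2)}$, and the spatially homogeneous Landau equation gains $e^{ct|D_v|^2}$ for short times \cite{MX0,MPX}. Whether \eqref{pert} has an ultra-analytic smoothing effect was left aside in \cite{MX}. We show that it has one in $v$, with exponent $3/2$ instead of $2$, and none in $x$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\RR^3_v)$. Let $\cX$ be the family of operators
\[
1,\qquad v_j,\qquad\partial_{v_j},\qquad L_{jl}=v_j\partial_{v_l}-v_l\partial_{v_j}\quad(j<l).
\]
Let $V$ be the Hilbert space with norm $\|u\|_V^2=\sum_{X\in\cX}\|Xu\|^2$, and $V'$ its dual. The energy space is
\[
\cE_T=C([0,T];\Hr)\cap L^2(0,T;H^r_x(V)).
\]

\begin{theorem}\label{thm1}
Let $r>3/2$. There exist $\epsilon_0,c_0,C>0$ such that, if $\|g_0\|_\Hr\le\epsilon_0$, then \eqref{pert} has a unique global solution belonging to $\cE_T$ for every $T$. It satisfies
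\begin{equation}\label{main}
\big\|e^{\rho_1(t)|D_x|+\rho_2(t)|D_v|^{3/2}}g(t)\big\|_\Hr\le C\|g_0\|_\Hr,\qquad t>0,
\end{equation}
with
\[
\rho_1(t)=c_0\min\{t^{3/2},t^{1/2}\},\qquad\rho_2(t)=c_0\min\{t^{3/4},1\}.
\]
\end{theorem}

In particular, for $t\le1$,
\[
\|\partial_x^\alpha\partial_v^{\alpha'}g(t)\|_\Hr\le C^{|\alpha|+|\alpha'|+1}\,t^{-\frac32|\alpha|-\frac12|\alpha'|}\,\alpha!\,(\alpha'!)^{2/3}\|g_0\|_\Hr .
\]
The next theorem says that both exponents and both rates in \eqref{main} are optimal.

\begin{theorem}\label{thm2}
{\rm(i)} There exist $C>0$ and a real Schwartz function $\phi(x,v)$ with $|\phi|\le\sqrt\mu$ which have the following property. Let $g$ be the solution with datum $\varepsilon\phi$, where $\varepsilon>0$ is small. For every $t>0$, the function $h=\partial_{v_1}\partial_{v_2}\partial_{v_3}g(t)$ satisfies
\[
\liminf_{n\to\infty}\frac{|\Delta_x^nh(0,0)|^{1/2n}}{n}\ge\frac1{Ct},\qquad
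\liminf_{n\to\infty}\frac{|\Delta_v^nh(0,0)|^{1/2n}}{n^{2/3}}\ge\frac1{Ct^{1/3}} .
\]
Hence $h(\cdot,0)$ is not entire, and $h(0,\cdot)$ belongs to no Gevrey class of index less than $2/3$ near $v=0$.

{\rm(ii)} Let $\rho_1,\rho_2\ge0$ be any functions of $t$ such that \eqref{main} holds, with some fixed constant, for all sufficiently small real data with $f_0\ge0$. Then
\[
\rho_1(t)\le C'\min\{t^{3/2},t^{1/2}\},\qquad\rho_2(t)\le C'\min\{t^{3/4},1\}
\]
for some $C'$ and all $t>0$.
\end{theorem}

Smallness is needed only for global existence. Define the $4\times4$ matrix
\[
M[F]=\int_{\RR^3}(1,v)\otimes(1,v)\,F(v)\,dv,
\]
so that $M[\mu]=I$. Let $\mathcal C_\beta(T)$ be the set of real functions $f$ such that $e^{\beta|v|^2}(f-\mu)\in\cE_T$ and $M[f(t,x,\cdot)]$ is positive definite for every $(t,x)$. For $f\ge0$ the last condition only means that the density $\int f\,dv$ does not vanish.

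\begin{theorem}\label{thm3}
Let $r>3/2$ and $0<\beta'<\beta<1/2$.

{\rm(i)} For every solution $f\in\mathcal C_\beta(T)$ of \eqref{landau} there is $c_1>0$ such that
\[
\sup_{0\le t\le T}\big\|e^{c_1(t^{3/2}|D_x|+t^{3/4}|D_v|^{3/2})}e^{\beta'|v|^2}(f(t)-\mu)\big\|_\Hr<\infty .
\]

{\rm(ii)} Suppose that $f_0\ge0$ has nowhere vanishing density and that $e^{\beta|v|^2}(f_0-\mu)\in\Hr$. Then \eqref{landau} has a unique solution in $\mathcal C_{\beta'}(T)$ for some $T>0$.
\end{theorem}

The closest results after \cite{MX} concern small perturbations on the torus, where global existence is due to Guo \cite{Guo} and, at low regularity, to Duan, Liu, Sakamoto and Strain \cite{DLSS}. For $\gamma\ge0$, Cao, Li and Xu \cite{CLX} proved analyticity in $(x,v)$ with the kinetic time scales $t^{3/2}$ and $t^{1/2}$. Xu and Xu \cite{XX} added exponential decay in $v$, reaching the Gelfand--Shilov class $S^1_1$. Li, Liu and Wang \cite{LLW} obtained radius estimates for small and large times for the non-cutoff Boltzmann equation, and remarked that the Landau equation behaves similarly. None of these theorems goes beyond analyticity or gives a lower bound for the derivatives of a solution. Remark \ref{rem} transfers our estimates to their setting when $\gamma=0$. For large solutions, Henderson and Snelson \cite{HS} proved $C^\infty$ smoothing for soft potentials under hydrodynamic bounds.

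Theorem \ref{thm2}(ii) concerns the uniform estimate \eqref{main}. For the smallest radius of analyticity in $x$ that an individual solution can have at time $t$, we obtain only the lower bound $\rho_1(t)$ and the upper bound $Ct$. We do not determine its exact order on $\RR^3$.

The upper bounds use an exponential weight adapted to the transport operator, as in \cite{MX0,MX}. The new weight is not subadditive in the velocity frequency $\xi$. This does no harm, because $Q_L(F,\cdot)$ depends on $F$ only through $M[F]$. The lower bounds come from the spherical Laplacian in $\cL$. At spatial frequency $\eta$, transport moves $\xi$ with velocity $-\eta$. When $\xi\perp\eta$, a rotation can cancel this motion, and the resulting damping rate $|\eta|^2/|\xi|^2+|\xi|^2$ is only of order $|\eta|$ for $|\xi|^2=|\eta|$.

Section \ref{S2} introduces the weight and treats the linearized equation. Section \ref{S3} gives the structure of the nonlinear operator and its weighted estimate. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{S4}, and Theorem \ref{thm2} in Section \ref{S5}.

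\section{Fourier analysis of the linearized operator}\label{S2}

We denote by $\tilde g(\eta)$ the Fourier transform in $x$, and by $\hat u(\xi)$ the Fourier transform in $v$. The latter turns $v_j$ into $i\partial_{\xi_j}$, preserves the form of $L_{jl}$, and turns $\partial_t+i\eta\cdot v$ into
\[
\cT=\partial_t-\eta\cdot\nabla_\xi .
\]

We recall the following facts from \cite{LMPX}; see also \cite[Section 2]{MX}. One has $\cL=\cL_1+\cL_2$, where
\begin{equation}\label{L}
\cL_1=-2\Delta_v+\tfrac12|v|^2-3-\sum_{j<l}L_{jl}^2,\qquad
\cL_2u=\sum_{|\alpha|\le2}(u,v^\alpha\sqrt\mu)\,p_\alpha\sqrt\mu,
\end{equation}
and the $p_\alpha$ are polynomials. The operator $\cL$ is self-adjoint and commutes with $O(3)$. Its kernel is $\mathcal N=\operatorname{span}\{1,v_j,|v|^2\}\sqrt\mu$. If $P$ is the orthogonal projection on $\mathcal N$, then for some $\lambda_0>0$
\begin{equation}\label{gap}
(\cL u,u)\ge\lambda_0\|u-Pu\|_V^2 .
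\end{equation}
Moreover $\cL(v_1v_2\sqrt\mu)=12\,v_1v_2\sqrt\mu$.

We also use the theorem of J.-L. Lions \cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be Hilbert spaces, and let $B(t):V\to V'$ be measurable and uniformly bounded, with $\re(B(t)u,u)\ge\lambda\|u\|_V^2-C\|u\|_H^2$ for some $\lambda>0$. Then $u'+Bu=S\in L^2(0,T;V')$ has exactly one solution in $C([0,T];H)\cap L^2(0,T;V)$ for each initial value in $H$, and the energy identity holds.

With $\tau=\min\{t,1\}$, set
\[
q=\int_0^\tau|\xi+s\eta|^2ds,\qquad\Phi(t,\eta,\xi)=\big(1+q+\tau^{3/2}|\xi|^3\big)^{1/2}.
\]
The form $q$ is the exponent of the Kolmogorov semigroup, used in \cite{MX0,CLX}. The cubic term produces the ultra-analytic gain.

\begin{lemma}\label{weight}
The function $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] $\Phi\ge\frac18\tau^{3/2}|\eta|+\frac12\tau^{3/4}|\xi|^{3/2}$.
\item[(b)] $|\nabla_\xi\Phi|+\sum_{j<l}|L_{jl}\Phi|\le C\la\xi\ra$.
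\item[(c)] $|\cT\Phi|\le10|\xi|^2$ for $t<1$. For $t>1$, $\cT\Phi\le10|\xi|^2+1-|\eta|/10$ and $|\cT\Phi|\le C(\la\xi\ra^2+|\eta|)$.
\item[(d)] $\Phi$ is Lipschitz in $\eta$ with constant $\tau^{3/2}/\sqrt3$, and
\[
-|\xi|\le\Phi-\tau^{3/2}|\eta|/\sqrt3\le2\la\xi\ra^{3/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
q=\tau|\xi|^2+\tau^2\xi\cdot\eta+\tfrac13\tau^3|\eta|^2\ge\tfrac1{16}(\tau|\xi|^2+\tau^3|\eta|^2).
\]
Therefore
\begin{equation}\label{low}
\tau^{1/2}|\xi|\le4\Phi,\qquad\tau^{3/2}|\eta|\le4\Phi,\qquad\tau^{3/4}|\xi|^{3/2}\le\Phi,
\end{equation}
which gives (a). The Cauchy--Schwarz inequality gives $|\nabla_\xi q|\le2\sqrt q$, so $|\nabla_\xi\Phi|\le1+\frac32|\xi|^{1/2}$. Since $L_{jl}$ annihilates $|\xi|^3$, we also get $|L_{jl}\Phi|\le|\xi|$. This proves (b).

For $t<1$ we have $\cT q=|\xi|^2$, and by \eqref{low}
\[
|\cT(t^{3/2}|\xi|^3)|\le\tfrac32t^{1/2}|\xi|^3+3t^{3/2}|\eta||\xi|^2\le18\,\Phi|\xi|^2 .
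\]
Hence $|\cT\Phi|\le10|\xi|^2$. For $t>1$ we have
\[
\cT q=|\xi|^2-|\xi+\eta|^2\le2|\xi|^2-\tfrac12|\eta|^2,\qquad\big|\cT|\xi|^3\big|\le12\,\Phi|\xi|^2 .
\]
With \eqref{low}, this gives the bound on $|\cT\Phi|$ and also $\cT\Phi\le7|\xi|^2-|\eta|^2/(4\Phi)$. If $|\eta|\ge\max\{1,|\xi|^2\}$, then $\Phi^2\le6|\eta|^2$, so $|\eta|^2/(4\Phi)\ge|\eta|/10$. Otherwise $|\eta|/10\le1+|\xi|^2$. This proves (c).

Finally, $\sqrt q$ is a seminorm in $(\eta,\xi)$. It equals $\tau^{3/2}|\eta|/\sqrt3$ at $\xi=0$ and is at most $|\xi|$ at $\eta=0$. Thus (d) follows from the triangle inequality.
\end{proof}

For $0\le10c'\le c\le1$, define
\[
\Psi=c\,\Phi+c'\psi,\qquad\psi=(\sqrt t-1)_+|\eta|,\qquad W=W(t,\eta)=e^{\Psi(t,\eta,D_v)},
\]
and
\[
R(t)=c\,\tau^{3/2}/\sqrt3+c'(\sqrt t-1)_+ .
\]
By Lemma \ref{weight}(b), for each $X\in\cX$ there is a Fourier multiplier $B_X$ such that
\begin{equation}\label{comm}
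W^{\pm1}XW^{\mp1}=X\pm B_X,\qquad\|B_Xu\|+\|B_X^*u\|\le Cc\|u\|_V .
\end{equation}
In particular $e^{-c\Phi(t,\eta,D_v)}$ is uniformly bounded on $V$ and on $V'$. By Lemma \ref{weight}(d),
\begin{equation}\label{lip}
\|W(t,\eta)u\|\le e^{R(t)|\eta-\eta'|}\|W(t,\eta')u\| .
\end{equation}
If $\varphi$ is a polynomial times a Gaussian, the same lemma gives
\begin{equation}\label{gauss}
e^{R(t)|\eta|}|(u,\varphi)|\le C_\varphi\|Wu\|,\qquad\|W\varphi\|\le C_\varphi e^{R(t)|\eta|}.
\end{equation}
Hence $W\cL_2W^{-1}$ is uniformly bounded on $L^2_v$.

For a function $u(t,v)$, put
\[
N_\eta(u)=\sup_{t\ge0}\|Wu\|+\frac{|\eta|}{\la\eta\ra}\|Wu\|_{L^2(\RR_+;V)} .
\]

\begin{proposition}\label{linear}
There exist $c,c',C>0$ with the following property. Let $\eta\ne0$, $u_0\in L^2_v$, $WS\in L^2(\RR_+;V')$ and $PS=0$. Then the solution of
\begin{equation}\label{mode}
\partial_tu+i\eta\cdot v\,u+\cL u=S,\qquad u(0)=u_0,
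\end{equation}
satisfies
\[
N_\eta(u)\le CD,\qquad D=\|u_0\|+\|WS\|_{L^2(\RR_+;V')} .
\]
Moreover $Wu$ is continuous in $L^2_v$, and $\|Wu\|_{L^2(0,T;V)}\le C_TD$ with $C_T$ independent of $\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1: high frequencies.} Consider the conjugated problem
\[
\partial_tU+i\eta\cdot v\,U-(\cT\Psi)U+W\cL W^{-1}U=WS,\qquad U(0)=e^cu_0 .
\]
Since $(\cL_1U,U)\ge\frac12\|U\|_V^2-4\|U\|^2$, we deduce from \eqref{comm} and \eqref{gauss} that
\[
\re(W\cL W^{-1}U,U)\ge(\tfrac12-Cc)\|U\|_V^2-C\|U\|^2 .
\]
Lemma \ref{weight}(c) and the bound $\partial_t\psi\le|\eta|/2$ give
\[
2\cT\Psi\le20c|\xi|^2+2-\tfrac c{10}|\eta|\mathbf 1_{t>1}.
\]
Fix $c$ small. Lions' theorem provides a solution $U$. Then $W^{-1}U$ solves \eqref{mode}, so $U=Wu$ by uniqueness. The energy identity yields
\begin{equation}\label{energy}
\frac d{dt}\|U\|^2+\frac12\|U\|_V^2\le\Big(C_1-\frac c{10}|\eta|\mathbf 1_{t>1}\Big)\|U\|^2+4\|WS\|_{V'}^2,
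\end{equation}
with $C_1$ independent of $c'$ and $\eta$. This proves the assertions on finite time intervals. It also proves $N_\eta(u)\le CD$ when $|\eta|\ge K:=10C_1/c$.

\emph{Step 2: decay at bounded frequencies.} Let $k=|\eta|\le K$. In this step we may assume $\eta=ke_1$. We use a compensating operator in the manner of Shizuta and Kawashima \cite{SK}.

Let $\Pi$ be the orthogonal projection on the polynomials of degree at most $3$ times $\sqrt\mu$. On its range, let $\mathsf A=\Pi v_1\Pi$ have distinct eigenvalues $b_j$ and spectral projections $E_j$. Define the skew-adjoint operator
\[
Z=\sum_{j\ne l}\frac{E_j(\Pi-P)E_l}{b_j-b_l}.
\]
Then $Z\mathsf A-\mathsf AZ=\sum_jE_j(\Pi-P)E_j-(\Pi-P)$. For $p\in\mathcal N$ we obtain
\[
2\re(Zv_1p,p)=\sum_j\|(\Pi-P)E_jp\|^2\ge\lambda_1\|p\|^2,\qquad\lambda_1>0.
\]
Indeed, $\mathsf A$ acts on $\mathcal N$ as multiplication by $v_1$, so it has no eigenvector in $\mathcal N$. The sum therefore vanishes only for $p=0$.

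Put $J=k(iZu,u)$ and $u^\perp=u-Pu$. The operator $Z$ has finite rank and its range consists of Schwartz functions. Hence \eqref{mode} gives
\begin{align*}
\frac{dJ}{dt}&\ge2k^2\re(Zv_1u,u)-Ck(\|u^\perp\|+\|S\|_{V'})\|u\|\\
&\ge\tfrac12\lambda_1k^2\|u\|^2-C_K(\|u^\perp\|^2+\|S\|_{V'}^2).
\end{align*}
On the other hand, \eqref{gap} and $PS=0$ give
\[
\frac d{dt}\|u\|^2+\lambda_0\|u^\perp\|_V^2\le C\|S\|_{V'}^2 .
\]
For small $\delta>0$, the quantity $E=\|u\|^2-\delta J$ is thus equivalent to $\|u\|^2$ and satisfies
\[
E'+\lambda_2k^2E\le C\|S\|_{V'}^2 ,
\]
where $\lambda_2>0$ does not depend on $k$ or $c'$.

Fix $c'=\min\{c/10,\lambda_2/4\}$. For $s\le t$ we have
\[
\psi(t)-\psi(s)\le k\sqrt{t-s}\le1+k^2(t-s),
\]
and $e^{c'\psi}\|S\|_{V'}\le C\|WS\|_{V'}$. Consequently $y=e^{2c'\psi}\|u\|^2$ satisfies
\[
y(t)\le Ce^{-\lambda_2k^2t/2}\|u_0\|^2+C\int_0^te^{-\lambda_2k^2(t-s)/2}\|WS(s)\|_{V'}^2ds .
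\]
It follows that $\sup_ty+k^2\int_0^\infty y\,dt\le CD^2$.

\emph{Step 3: the full weight at bounded frequencies.} For $|\eta|\le K$, split $\|U\|^2$ at $|\xi|^2=4C_1$. This gives $C_1\|U\|^2\le\frac14\|U\|_V^2+Cy$. By \eqref{energy},
\[
\frac d{dt}\|U\|^2+\frac14\|U\|_V^2\le Cy+4\|WS\|_{V'}^2 .
\]
Since $\|U\|\le\|U\|_V$, Gronwall's inequality and Step 2 bound $\sup_t\|U\|^2$ by $CD^2$. Integration in time bounds $k^2\int_0^\infty\|U\|_V^2dt$ by $CD^2$.
\end{proof}

\section{Decomposition and weighted estimate of the nonlinear operator}\label{S3}

The following description is a variant of those in \cite[Proposition 3.1]{MX} and \cite{CLX}.

\begin{lemma}\label{structure}
For $0\le\beta\le1$,
\[
e^{\beta|v|^2}Q_L(F,e^{-\beta|v|^2}u)=A_\beta(M[F])u,\qquad
A_\beta(M)=\sum_{X,X'\in\cX}d_{X,X'}(\beta,M)\,XX',
\]
where $d_{X,X'}$ is linear in $M$ and polynomial in $\beta$. If $M$ is real and symmetric with $0<\lambda\le M\le\Lambda$, then
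\begin{equation}\label{elliptic}
-\re(A_\beta(M)u,u)\ge\lambda\Big(\|\nabla u\|^2+\sum_{j<l}\|L_{jl}u\|^2\Big)-C\Lambda\|\la v\ra u\|\|u\|_V .
\end{equation}
\end{lemma}

\begin{proof}
We have $\operatorname{div}a(z)=-2z$. Also $a(z)$ is the sum of the tensor squares of the divergence-free fields $z_je_l-z_le_j$, $j<l$. Hence
\[
Q_L(F,u)=\int F(v_*)\Big\{\sum_{j<l}(L_{jl}-v_{*j}\partial_l+v_{*l}\partial_j)^2u+2\nabla\cdot\big((v-v_*)u\big)\Big\}dv_* .
\]
Conjugation by $e^{\beta|v|^2}$ fixes $L_{jl}$ and replaces $\partial_j$ by $\partial_j-2\beta v_j$. This gives the stated form.

Every term with a factor $1$ or $v_j$ contributes at most $C\Lambda\|\la v\ra u\|\|u\|_V$ to the quadratic form. The remaining terms contribute
\[
\sum_{j<l}\int Mw_{jl}\cdot\overline{w_{jl}}\,dv,\qquad w_{jl}=\big(L_{jl}u,\ e_l\partial_ju-e_j\partial_lu\big)\in\mathbb C^4,
\]
and \eqref{elliptic} follows.
\end{proof}

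In particular $\Gamma(g,h)=A_{1/4}(M[\sqrt\mu g])h$.

\begin{proposition}\label{bilinear}
Uniformly for $\beta$ in compact subsets of $(0,1]$, and for all $t,\eta,\eta'$,
\begin{align}
e^{R(t)|\eta|}\big|M[e^{-\beta|v|^2}u]\big|&\le C\|W(t,\eta)u\|,\label{mom}\\
\|W(t,\eta)A_\beta(M)u\|_{V'}&\le C|M|e^{R(t)|\eta-\eta'|}\|W(t,\eta')u\|_V .\label{bil}
\end{align}
\end{proposition}

\begin{proof}
The first estimate is a case of \eqref{gauss}. For the second, we use \eqref{comm}, then \eqref{lip}, then \eqref{comm} again:
\begin{align*}
\|W(t,\eta)XX'u\|_{V'}&\le C\|W(t,\eta)X'u\|\\
&\le Ce^{R(t)|\eta-\eta'|}\|W(t,\eta')X'u\|\le Ce^{R(t)|\eta-\eta'|}\|W(t,\eta')u\|_V .\qedhere
\end{align*}
\end{proof}

\section{Proof of the smoothing effect}\label{S4}

\subsection{Global solution for small data}

We prove Theorem \ref{thm1}. Take $c,c'$ from Proposition \ref{linear}. As in \cite{DLSS}, we take the norms in time before the norm in frequency. Put
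\[
n_g(\eta)=N_\eta(\tilde g(\cdot,\eta)),\qquad\|g\|_{\mathcal Y}=\|\la\eta\ra^rn_g\|_{L^2}.
\]
By Proposition \ref{bilinear} and Minkowski's inequality,
\[
\big\|W\widetilde{\Gamma(g,h)}(\cdot,\eta)\big\|_{L^2(\RR_+;V')}\le C\int n_g(\eta-\eta')\frac{\la\eta'\ra}{|\eta'|}n_h(\eta')\,d\eta' .
\]
The space $L^2(\la\eta\ra^{2r}d\eta)$ is a convolution algebra because $r>3/2$. In dimension three we also have $\int_{|\eta'|\le1}n_h|\eta'|^{-1}d\eta'\le C\|n_h\|_{L^2}$. Splitting the integral at $|\eta'|=1$, we find that the right side has norm at most $C\|g\|_{\mathcal Y}\|h\|_{\mathcal Y}$ in that space.

Conservation of mass, momentum and energy gives $P\Gamma(g,g)=0$. Let $\mathcal K(g)$ be the solution of the linearized equation with datum $g_0$ and source $\Gamma(g,g)$. Proposition \ref{linear} gives
\begin{align*}
\|\mathcal K(g)\|_{\mathcal Y}&\le C\|g_0\|_\Hr+C\|g\|_{\mathcal Y}^2,\\
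\|\mathcal K(g)-\mathcal K(h)\|_{\mathcal Y}&\le C(\|g\|_{\mathcal Y}+\|h\|_{\mathcal Y})\|g-h\|_{\mathcal Y}.
\end{align*}
For small $\epsilon_0$ there is therefore a fixed point $g$ with
\begin{equation}\label{fixed}
\|g\|_{\mathcal Y}\le C\|g_0\|_\Hr,\qquad\big\|g-e^{-t(v\cdot\nabla_x+\cL)}g_0\big\|_{\mathcal Y}\le C\|g_0\|_\Hr^2 .
\end{equation}
It lies in $\cE_T$ by the last assertion of Proposition \ref{linear}. Lemma \ref{weight}(a) now gives \eqref{main} with $c_0=c'$.

Let $g'\in\cE_T$ be another solution with the same datum. Then $w=g-g'$ solves the linearized equation with source $\Gamma(g,w)+\Gamma(w,g')$. A cut-off in $\eta$ justifies the energy identity. Since $g$ is small, Lemma \ref{structure} and the algebra property of $H^r$ give
\[
\frac d{dt}\|w\|_\Hr^2\le C\big(1+\|g'\|^2_{H^r_x(V)}\big)\|w\|^2_\Hr .
\]
Thus $w=0$, and Theorem \ref{thm1} is proved.

\subsection{Local solution for large data}

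Let $0<\beta'<\beta<1/2$ and $\beta(t)=\beta-\kappa t$. We work on an interval $[0,T]$ with $T\le1$ and $\kappa T\le\beta-\beta'$. Write
\[
f=\mu+e^{-\beta(t)|v|^2}G,\quad A=A_{\beta(t)},\quad m[G]=M[e^{-\beta(t)|v|^2}G],\quad\mu_t=e^{\beta(t)|v|^2}\mu .
\]
Then \eqref{landau} becomes
\begin{equation}\label{large}
\partial_tG+v\cdot\nabla_xG+\kappa|v|^2G=A(I+m[G])G+A(m[G])\mu_t .
\end{equation}

\begin{lemma}\label{local}
Let $G_0\in\Hr$ be real, and put $m_0=M[e^{-\beta|v|^2}G_0]$. Suppose that $I+m_0(x)$ is positive definite for every $x$. Then there exist $\kappa,c,T,\delta_0,C>0$ such that, for each real datum within distance $\delta_0$ of $G_0$ in $\Hr$, equation \eqref{large} has a real solution $G\in\cE_T$ with
\[
\sup_{t\le T}\|e^{c\Phi(t,D_x,D_v)}G(t)\|_\Hr\le C .
\]
Any two solutions in the energy space with datum $G_0$ agree for a short time.
\end{lemma}

\begin{proof}
The function $m_0$ is continuous and tends to $0$ at infinity. Hence $2\lambda\le I+m_0\le\Lambda/2$ for some $\lambda,\Lambda>0$. For $0<\nu\le1$, put $\bW=\la\nu D_x\ra^re^{c\Phi(t,D_x,D_v)}$ and
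\[
\|w\|_\cZ=\sup_{t\le T}\|\bW w\|_{L^2_{x,v}}+\|\bW w\|_{L^2_{t,x}(V)},\qquad\|S\|_{\cZ'}=\|\bW S\|_{L^2_{t,x}(V')} .
\]

\emph{Step 1: a linear estimate.} Let $m^\flat\in H^r_x$ be a real symmetric matrix field with compactly supported Fourier transform, such that $\lambda\le I+m^\flat\le\Lambda$. Set
\[
\mathcal P=\partial_t+v\cdot\nabla_x+\mathcal B,\qquad\mathcal B=\kappa|v|^2-A(I+m^\flat).
\]
By \eqref{elliptic} we can fix $\kappa=\kappa(\lambda,\Lambda)$ so that
\[
\re(\mathcal Bu,u)\ge\tfrac\lambda2\|u\|_V^2-C\|u\|^2 .
\]

The logarithm of the symbol of $\bW$ is Lipschitz in $\eta$ with constant $r\nu+R(T)$. By Young's inequality, the operator norm on $L^2_{x,v}$ satisfies
\[
\|\bW m^\flat\bW^{-1}-m^\flat\|\le C\varpi,\qquad\varpi:=\int\big(e^{(r\nu+R(T))|\eta|}-1\big)|\tilde m^\flat(\eta)|\,d\eta .
\]
Suppose that $\varpi\le1$. The coefficients of $A$ commute with every $X\in\cX$. So \eqref{comm} and Lemma \ref{weight}(c) show that $\bW\mathcal P\bW^{-1}-\mathcal P$ maps $L^2_x(V)$ into $L^2_x(V')$ with norm at most $C(c+\varpi)$, where $C=C(\lambda,\Lambda)$.

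Fix $c$ and $\varpi_0$, depending only on $\lambda$ and $\Lambda$, so that this norm is at most $\lambda/4$ when $\varpi\le\varpi_0$. The conjugated problem can then be solved by truncating to $|\eta|\le n$, applying Lions' theorem and passing to a weak limit. The same truncation gives the energy identity, hence uniqueness and continuity in time. Thus the Cauchy problem for $\mathcal P$ is uniquely solvable in $\cZ$, and
\begin{equation}\label{P}
\|w\|_\cZ\le C_2\big(\|w(0)\|_\Hr+\|\mathcal Pw\|_{\cZ'}\big),\qquad C_2=C_2(\lambda,\Lambda).
\end{equation}

\emph{Step 2: a product estimate.} The function $s\mapsto\la\nu s\ra/\la s\ra$ is nonincreasing on $\RR_+$. Treating separately the cases $|\eta-\eta'|\le|\eta'|$ and $|\eta-\eta'|>|\eta'|$, we get
\[
\la\nu\eta\ra^r\le2^r\la\nu\eta'\ra^r\big(1+\la\eta-\eta'\ra^r\la\eta'\ra^{-r}\big).
\]
Put $|m|_R=\sup_{t\le T}\|e^{R(t)|D_x|}m(t)\|_{H^r}$. Proposition \ref{bilinear} and Young's inequality give
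\begin{equation}\label{product}
\|A(m)w\|_{\cZ'}\le C_3|m|_R\|\bW w\|_{L^2_{t,x}(V)},\qquad\big|m[w]\big|_R\le C_4\nu^{-r}\|w\|_\cZ ,
\end{equation}
with $C_3$ and $C_4$ independent of $\nu$ and $T$.

\emph{Step 3: the fixed point.} Let $\delta=1/(16C_2C_3)$. We make the following choices in order.
\begin{itemize}
\item Choose $m^\flat$ as in Step 1 with $\|m^\flat-m_0\|_{H^r}\le\delta$.
\item Choose $\nu$ so that $\varpi\le\varpi_0$ for all small $T$. Put $\delta_1=\delta\nu^r/C_4$ and $\delta_0=\delta_1/(8C_2)$.
\item Choose a real function $G^*(x,v)$ with Fourier transform in $C_c^\infty(\RR^6)$, so close to $G_0$ that $\|G^*-G_0\|_\Hr\le\delta_0$ and $\|m[G^*]-m^\flat\|_{H^r}\le2\delta$ at $t=0$.
\end{itemize}
For small $T$ we then have $|m[G^*]-m^\flat|_R\le3\delta$. In terms of $w=G-G^*$, equation \eqref{large} reads
\[
\mathcal Pw=A(m[G^*]-m^\flat)w+A(m[w])w+A(m[w])(G^*+\mu_t)+S^*,
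\]
where
\[
S^*=-(v\cdot\nabla_x+\kappa|v|^2)G^*+A(I+m[G^*])G^*+A(m[G^*])\mu_t .
\]
By \eqref{product} and \eqref{gauss},
\[
\|S^*\|_{\cZ'}\le C_*\sqrt T,\qquad\|A(m[w])(G^*+\mu_t)\|_{\cZ'}\le C_*\sqrt T\|w\|_\cZ,
\]
with $C_*$ independent of $T$.

Insert $w$ in the right side and solve with the given initial value, whose norm is at most $2\delta_0$. By \eqref{P} and \eqref{product}, this map sends the ball $\|w\|_\cZ\le\delta_1$ into the ball of radius $\delta_1/2+O(\sqrt T)$. Its Lipschitz constant there is at most $5/16+O(\sqrt T)$. For small $T$ it is a contraction, and it preserves real functions. Its fixed point gives the required solution.

The same argument applies with $c=0$. For any solution in the energy space with datum $G_0$, the corresponding norm $\|G-G^*\|_\cZ$ is less than $\delta_1$ on a sufficiently short interval. On that interval $G-G^*$ is the fixed point, which proves the last assertion.
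\end{proof}

\subsection{End of proof of Theorem \ref{thm3}}

Multiplication by $e^{-\sigma|v|^2}$, $0\le\sigma\le1$, is uniformly bounded on $V$. So the solution $f$ given by Lemma \ref{local} satisfies $e^{\beta'|v|^2}(f-\mu)\in\cE_T$. Its moment matrix stays positive definite for a short time by continuity. This proves existence in (ii).

Consider two solutions with the same datum and with $e^{\beta'|v|^2}(f-\mu)\in\cE_T$, one of which lies in $\mathcal C_{\beta'}(T)$. Let $[0,t_1]$ be the largest interval on which they agree. If $t_1<T$, the last assertion of Lemma \ref{local}, applied at $t_1$ with $(\beta',\beta'/2)$ in place of $(\beta,\beta')$, gives a contradiction. This proves uniqueness.

Now let $f\in\mathcal C_\beta(T)$ be a solution. The set
\[
\{e^{\beta|v|^2}(f(t_0)-\mu):0\le t_0\le T\}
\]
is compact in $\Hr$, so finitely many of the balls in Lemma \ref{local} cover it. By uniqueness, the bound of that lemma holds for $f$ on every interval $[t_0,t_0+T_0]\cap[0,T]$, with $T_0,c,C$ independent of $t_0$. To estimate $f(t)$, take $t_0=(t-T_0)_+$ and use Lemma \ref{weight}(a).

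It remains to replace $\beta(t-t_0)$ by $\beta'$. This amounts to a convolution in $\xi$ with a Gaussian probability measure of bounded variance. Since
\[
|\xi|^{3/2}\le2|\xi'|^{3/2}+2|\xi-\xi'|^{3/2},
\]
the estimate is preserved after decreasing $c_1$. This proves (i).

\section{Optimality of the smoothing effect}\label{S5}

\subsection{A lower bound in Fourier variables}

Let $\chi(v)=\la v\ra^{-4}e^{-|v|^2}$. The Fourier transform of $\la v\ra^{-4}$ is $\pi^2e^{-|\xi|}$. Hence $\hat\chi$ is a radial Schwartz function with $\hat\chi\ge e^{-|\xi|}/C$.

Write $\xi_2+i\xi_3=|\xi_\perp|e^{i\theta}$, and put
\[
Y_0=\re(\xi_2+i\xi_3)^3=|\xi_\perp|^3\cos3\theta .
\]
For $k>0$, let $u_k$ be the solution of
\begin{equation}\label{uk}
\partial_su=k\partial_{\xi_1}u+\tfrac12\Delta_\xi u+\sum_{j<l}L_{jl}^2u+(3-2|\xi|^2)u,\qquad u(0)=Y_0\hat\chi .
\end{equation}
By \eqref{L}, this is the Fourier transform of the equation $(\partial_s+ikv_1+\cL_1)u=0$. Its coefficients are real, and it commutes with rotations and reflections in $\theta$. Therefore $u_k$ is $\cos3\theta$ times a real function of $(s,\xi_1,|\xi_\perp|)$.

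\begin{lemma}\label{lower}
We have $Y_0u_k\ge0$. There exists $C>0$ such that, for $k\ge16$, $t>0$ and $0\le\ell\le kt$,
\[
\int_{|\xi|\ge\ell/2}Y_0\,u_k(t)\,d\xi\ge\exp\Big\{-C\Big(\sqrt k+kt+\frac{\ell^3}k\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
The function $u=u_k$ vanishes on the boundary of the wedge $\Omega=\{|\theta|<\pi/6\}$. Hence $u^-=\mathbf 1_\Omega\min\{u,0\}$ belongs to $V$. Testing \eqref{uk} with $u^-$ gives $\frac d{ds}\|u^-\|^2\le6\|u^-\|^2$. Since $u^-(0)=0$, we get $u\ge0$ in $\Omega$, and so $Y_0u\ge0$ everywhere.

For the lower bound we follow an average of $\log u$, an idea which goes back to Nash \cite{Nash}. The function $u$ is smooth for $s>0$ by parabolic regularity. For $\delta>0$, the function $w=\log(u+\delta)$ satisfies, in $\Omega$,
\[
\partial_sw\ge k\partial_1w+\tfrac12(\Delta w+|\nabla w|^2)+\sum_{j<l}\big(L_{jl}^2w+|L_{jl}w|^2\big)-2|\xi|^2 .
\]
Put $t_1=t-\ell/k$, and consider the path
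\[
\xi_*(s)=\sqrt k\,e_2-k(s-t_1)_+e_1,\qquad0\le s\le t .
\]
Let $\zeta=\zeta_0(\xi-\xi_*(s))$, where $\zeta_0$ is a fixed real smooth function supported in the unit ball, with $\int\zeta_0^2=1$. Since $k\ge16$, the support of $\zeta$ lies in $\Omega$, and $Y_0\ge1$ on it.

Integration by parts gives
\begin{align*}
\frac12\int\zeta^2(\Delta w+|\nabla w|^2)&\ge\frac14\int\zeta^2|\nabla w|^2-\int|\nabla\zeta|^2,\\
\int\zeta^2(L_{jl}^2w+|L_{jl}w|^2)&\ge\frac12\int\zeta^2|L_{jl}w|^2-2\int|L_{jl}\zeta|^2 .
\end{align*}
We have $\int|L_{jl}\zeta|^2\le C|\xi_*|^2$ and $|\xi_*|^2\ge k$. Therefore
\[
\frac d{ds}\int\zeta^2w\ge\int\zeta^2\Big\{(ke_1+\dot\xi_*)\cdot\nabla w+\frac14|\nabla w|^2+\frac12|L_{12}w|^2\Big\}-C|\xi_*|^2 .
\]
For $s>t_1$ the drift $ke_1+\dot\xi_*$ vanishes. For $s<t_1$ it equals $ke_1$, and we use the identity
\[
\sqrt k\,\partial_1=-L_{12}+\xi_1\partial_2-(\xi_2-\sqrt k)\partial_1 .
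\]
On the support of $\zeta$ it gives
\[
|k\partial_1w|\le\sqrt k\,(|L_{12}w|+|\nabla w|)\le\tfrac12|L_{12}w|^2+\tfrac14|\nabla w|^2+\tfrac32k .
\]
In both cases, $\frac d{ds}\int\zeta^2w\ge-C|\xi_*|^2$.

At $s=0$ we have $\int\zeta^2w\ge-C\sqrt k$, by the lower bound on $\hat\chi$. Also
\[
\int_0^t|\xi_*|^2ds=kt+\frac{\ell^3}{3k}.
\]
Jensen's inequality, followed by $\delta\to0$, now gives
\[
\int\zeta^2u(t)\,d\xi\ge\exp\{-C(\sqrt k+kt+\ell^3/k)\}.
\]
At time $t$, the support of $\zeta$ lies in the set where $|\xi|\ge|\xi_*(t)|/2\ge\ell/2$ and $Y_0\ge1$. The lemma follows.
\end{proof}

\subsection{An exact solution of the nonlinear equation}\label{exact}

We prove Theorem \ref{thm2}(i). Let $Y(\xi)=\xi_1\xi_2\xi_3$, which is a harmonic cubic. For $\omega\in\mathbb S^2$, the homogeneous harmonic cubics annihilated by $\omega\cdot\nabla$ form a plane. Let $Y_\omega$ be the orthogonal projection of $Y$ on this plane, in $L^2(\mathbb S^2)$. It is smooth and even in $\omega$.

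In a suitable orthonormal frame with first vector $\omega$, we have $Y_\omega=\lambda(\omega)Y_0$, where $\lambda\ge0$ is continuous. In that frame $Y-Y_\omega$ contains only the angular frequencies $0,1,2$ in $\theta$.

The function $\lambda$ does not vanish at $\omega=(1,1,1)/\sqrt3$. Indeed, by cyclic symmetry $Y$ then contains only the frequencies $0$ and $3$. The part of frequency $0$ vanishes on $\omega^\perp$, while $Y$ does not.

Let $\sigma\ge0$ be smooth, equal to $0$ near $0$, and equal to $\sigma_0e^{-\sqrt k}$ for $k\ge1$. Define $\phi$ by
\[
\tilde\phi(\eta,v)=\sigma(k)\,Y_\omega(\partial_v)\chi(v),\qquad\eta=k\omega,\quad k=|\eta| .
\]
Then $\phi$ is a real Schwartz function. It satisfies $|\phi|\le\sqrt\mu$ when $\sigma_0>0$ is small.

Let $g$ solve $(\partial_t+v\cdot\nabla_x+\cL_1)g=0$ with datum $\varepsilon\phi$. In the frame attached to $\omega$, its Fourier transform in $(x,v)$ is
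\[
-i\varepsilon\,\sigma(k)\lambda(\omega)\,u_k(t,\xi).
\]
Thus $\tilde g(t,\eta,\cdot)$ has angular frequency $3$ about the axis $\eta$. It is therefore orthogonal to $v^\alpha\sqrt\mu$ for $|\alpha|\le2$. Since this holds for every $\eta$, we have $M[\sqrt\mu g]\equiv0$. By \eqref{L} and Lemma \ref{structure},
\[
\cL_2g=0,\qquad\Gamma(g,g)=0 .
\]
So $g$ solves the nonlinear equation \eqref{pert}. It belongs to $\cE_T$, and hence it is the solution of Theorem \ref{thm1}.

Now apply Fourier inversion to $h=Y(\partial_v)g(t)$. The integrals converge absolutely by \eqref{main}. The part $Y-Y_\omega$ of the symbol disappears after integration in $\theta$. We obtain
\[
|\Delta_x^n\Delta_v^{n'}h(0,0)|=\frac{\varepsilon\|\lambda\|^2_{L^2(\mathbb S^2)}}{(2\pi)^6}\int_0^\infty k^{2n+2}\sigma(k)\int|\xi|^{2n'}Y_0\,u_k(t)\,d\xi\,dk ,
\]
and the integrand is nonnegative by Lemma \ref{lower}.

Fix $t>0$, let $n$ be large, and keep only the range $n/t\le k\le n/t+1$. Lemma \ref{lower} with $\ell=0$ gives
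\[
|\Delta_x^nh(0,0)|\ge(n/t)^{2n}e^{-Cn-o(n)} .
\]
Next take $\ell=(n^2/t)^{1/3}$. For large $n$ we have $\ell\le kt$ and $\ell^3/k\le n$, so the lemma gives
\[
|\Delta_v^nh(0,0)|\ge(\ell/2)^{2n}e^{-Cn-o(n)} .
\]
In both bounds $C$ is independent of $t$. This proves (i).

\subsection{Optimality of the rates}

We prove Theorem \ref{thm2}(ii). Apply the hypothesis to $g_0=\varepsilon\varphi$, with $\varphi\in C_c^\infty(\RR^6)$ real. Then $f_0\ge0$ for small $\varepsilon$. Divide by $\varepsilon$ and let $\varepsilon\to0$. By \eqref{fixed}, Fatou's lemma and density, \eqref{main} holds for the linearized equation and all data.

Let $S_k(t)=e^{-t(ikv_1+\cL)}$, which is a contraction semigroup on $L^2_v$. By rotation invariance, for each $t$ and almost every $k>0$,
\[
e^{\rho_1(t)k}\big\|e^{\rho_2(t)|D_v|^{3/2}}S_k(t)u\big\|\le C\|u\|\qquad\text{for all }u\in L^2_v .
\]
Consequently,
\begin{equation}\label{test}
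\|u\|\le2\ \text{ and }\ \|\mathbf 1_{|D_v|\ge\ell}S_k(t)u\|\ge\tfrac14\quad\Longrightarrow\quad\rho_1(t)k+\rho_2(t)\ell^{3/2}\le C .
\end{equation}

For small times, compare $S_k(t)\sqrt\mu$ with the free solution $u(s)=e^{-iksv_1}\sqrt\mu$. Since $\|\cL u(s)\|\le C(1+k^2s^2)$, Duhamel's formula gives
\[
\|S_k(t)\sqrt\mu-u(t)\|\le C(t+k^2t^3).
\]
The right side is at most $1/4$ if $t\le t_0$ and $\delta\le kt^{3/2}\le2\delta$, for suitable constants $t_0,\delta>0$. At least half of $\|u(t)\|^2=1$ is carried by $|\xi|\ge kt$. So \eqref{test} applies with $\ell=kt$, and yields $\rho_1(t)\le Ct^{3/2}$ and $\rho_2(t)\le Ct^{3/4}$.

For $t\ge t_0$, take the approximate shear mode $u=(v_2-\frac{ik}{12}v_1v_2)\sqrt\mu$. It satisfies
\[
(ikv_1+\cL)u=\tfrac{k^2}{12}v_1^2v_2\sqrt\mu .
\]
Hence, if $\delta'\le kt^{1/2}\le2\delta'$ with $\delta'>0$ small,
\[
\|S_k(t)u-v_2\sqrt\mu\|\le C(k+tk^2)\le\tfrac14 .
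\]
Now \eqref{test} applies with a small fixed $\ell>0$, and yields $\rho_1(t)\le Ct^{1/2}$ and $\rho_2(t)\le C$. The proof of Theorem \ref{thm2} is complete.

\begin{remark}\label{rem}\rm
(a) On $\mathbb T^3$, let $g_0$ have zero total mass, momentum and energy, and be small in the norm $\sum_\eta\|\tilde g_0(\eta)\|$ used in \cite{DLSS,CLX,LLW}. Take $\psi=\frac12(t-1)_+|\eta|$. Proposition \ref{linear} still holds, since $\partial_t\psi\le|\eta|/2\le|\eta|^2$ for $|\eta|\ge1$. At $\eta=0$ we have $Pu=0$, so \eqref{gap} replaces Step 2, and the factor $|\eta|/\la\eta\ra$ can be dropped. Since $\ell^1$ is a convolution algebra, \eqref{main} holds in this norm with $\rho_1(t)=c_0\min\{t^{3/2},t\}$.

The construction of Section \ref{exact}, with $Y=Y_0$ and only the frequencies $\eta=\pm ke_1$, $k\in\mathbb N$, gives a solution whose radius of analyticity is at most $Ct$. So linear growth of the radius for large $t$, which is the rate found in \cite{LLW}, is exact on the torus.

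(b) For $t\le1$ and small $c$, the weight $W=e^{ct|v|^2}$ satisfies \eqref{comm}--\eqref{gauss} with $R=0$, and $\cT\Psi$ is replaced by $c|v|^2$. Repeating the fixed point argument on intervals of length one gives $\|e^{c\tau|v|^2}g(t)\|_\Hr\le C\|g_0\|_\Hr$. Thus for $\gamma=0$ the Gelfand--Shilov class $S^1_1$ of \cite{XX} improves to $S^{2/3}_{1/2}$.
\end{remark}

\end{document}
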